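\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\title{Solitons in the nonlinear Klein--Gordon--Maxwell system\\ and the Lorentz force law: a proof by balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\En}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\proof}{\noindent{\em Proof}\quad}
\newcommand{\myqed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Long and Stuart proved that a stable soliton of the nonlinear Klein--Gordon--Maxwell system, with small coupling constant $e$, persists in a slowly varying external field for times of order $1/e$ and obeys the relativistic Lorentz force law. We give a short proof of these results, in the energy norm and under the same hypotheses. The deviation from the soliton is controlled by the exact, gauge invariant balance laws for energy, momentum and charge, with one correction, the energy of a truncated dipole moment. No energy estimate for the equations of the perturbation is needed. The proof gives explicit error bounds on $[0,T/e]$ for every fixed $T$.
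\end{abstract}

\section{Statement of results}

\subsection{Introduction}

We reprove the two main theorems of Long and Stuart \cite{LS}. The setting is described in \S\ref{eqs}, \S\ref{ext} and \S\ref{sol}, and the theorems are stated in \S\ref{main}. Section \ref{stab} reduces stability to a modulation estimate and a growth estimate, which are proved in \S\ref{mod} and \S\ref{growth}. The force law is read off in \S\ref{lor}.

\subsubsection{The equations}\label{eqs}

A complex scalar field $\phi$ on $\R^{1+3}$ is coupled to a potential $\A_\mu=a^\delta_\mu+A_\mu$, where $a^\delta_\mu$ is the given external part. Symbols such as $\A$, $a^\delta$, $A$ without an index denote the three spatial components, with lower indices. Put $D=\nabla-ie\A$, $\langle z,z'\rangle=\Re(\bar zz')$, and
$$
\rho=\langle i\phi,\psi\rangle,\qquad j=-\langle i\phi,D\phi\rangle,\qquad B=-\curl A .
$$
After subtracting the external field and its source, the system in Coulomb gauge is
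\begin{equation}\label{kgm}
\begin{aligned}
\partial_t\phi&=\psi+ie\A_0\phi, &\qquad \partial_t\psi&=D\cdot D\phi-\V'(\phi)+ie\A_0\psi,\\
\partial_tA&=E+\nabla A_0, & \partial_tE&=\curl B-ej,\\
\dv A&=0, & \dv E&=e\rho .
\end{aligned}
\end{equation}
In particular $A_0=e(-\Delta)^{-1}\rho$. We take $e>0$; changing the signs of $e$ and $\A_\mu$ gives the other case. The assumptions on $\V$ are:
\begin{itemize}
\item[(H1)] $\V$ is a smooth function on $\mathbb C$ which depends only on $|\phi|$.
\item[(H2)] $\V(\phi)=\frac12m^2|\phi|^2+O(|\phi|^3)$ near $0$, with $m>0$.
\item[(H3)] $|\V'''(\phi)|\le C(1+|\phi|^{s})$ for some $s\in(0,3)$.
\end{itemize}

\subsubsection{Informal description of the proof}

Let $\En$ and $P$ be the total energy and momentum, and let $u$ be the velocity of the soliton. The balance laws give
$$
\dot\En-u\cdot\dot P=e\int(j-u\rho)\cdot(E_{ext}+u\times B_{ext})\,dx .
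$$
A soliton has $j=u\rho$ pointwise, so the right side vanishes on solitons. It is linear in the perturbation to leading order, which is too large to be integrated over a time $1/e$. However, the continuity equation shows that it is the time derivative of a dipole energy, up to quadratic errors. Once this energy is subtracted, Gronwall's inequality applies.

Two further observations keep the argument short. The electromagnetic field of the soliton has size $O(e)$, below the accuracy sought, so we can modulate about the \emph{uncharged} soliton and return to the charged one at the end. Also, all eight components of the force are obtained by differentiating a single explicit function.

\subsubsection{Related work}

The theorems, the gauge \eqref{chi} and the modulation framework are those of \cite{LS}, which builds on \cite{W,Stuart,Long}. There the growth estimate is proved by expanding the system about the charged soliton and estimating the energy identity of the resulting equations term by term. Our dipole correction takes the place of the averaging argument used in that proof.

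Several of our tools come from the theory of the nonlinear Schr\"odinger equation. Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS} differentiate a Lyapunov functional with moving multipliers by means of Ehrenfest's identity, and we follow that scheme. Testing the continuity equation against a truncated coordinate is an idea of Bronski and Jerrard \cite{BJ}; see \cite{Sq} for magnetic fields. Computing forces by restricting the Hamiltonian to the soliton manifold is as in \cite{KKS,HZ}.

For Klein--Gordon fields, Babin and Figotin \cite{BF} derive point dynamics from balance laws, assuming that the solution concentrates on a curve. The closest later work known to us is by Miao, Yang and Yu \cite{MYY}, following \cite{Yang}. They expand almost conserved quantities about the soliton and reach arbitrary rescaled times, for motion parallel to a constant magnetic field, using weighted and higher order norms. Their theorem and the ones below do not contain each other.

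\subsubsection{Notation}

We write $U=(\phi,\psi)\in X=H^1\times L^2$ and $(U,A,E)\in\HH=X\times\dot H^1\times L^2$, where $\dot H^1\subset L^6$. Integrals are over $\R^3$ unless indicated, $\|\cdot\|_p$ is the $L^p$ norm, and $y=x-\xi$. The indices $I,J$ label the eight soliton parameters, and repeated indices are summed.

\subsection{The external field and the Cauchy problem}\label{ext}

We assume:
\begin{itemize}
\item[(BG)] $a^\delta_\mu(t,x)=\delta^{-1}a_\mu(\delta t,\delta x)$, where $\dv a=0$ and the $a_\mu$ are smooth and bounded together with all their derivatives.
\end{itemize}
The external fields are $E_{ext}=\partial_ta^\delta-\nabla a_0^\delta$ and $B_{ext}=-\curl a^\delta$.\footnote{With lower indices this is the sign for which Faraday's law holds. The formula $\nabla\times\mathbf a$ for the magnetic field in \cite{LS} has to be read with the index raised.} They are $O(1)$ and their first derivatives are $O(\delta)$.

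Like \cite{LS}, we take the local theory as known. It is due to Klainerman and Machedon \cite{KM} when $\V=0$ and $a_\mu=0$, and to Long \cite{Thesis,Long} in the present generality; it is quoted in \cite[\S1.2.1]{LS}.
\begin{itemize}
\item[(WP)] Fix $e$ and $\delta$. Data in $\HH$ satisfying the last line of \eqref{kgm} launch a solution in $C([0,T_{loc}];\HH)$, with $T_{loc}>0$ depending only on a bound for their norm. The solution depends continuously on the data, and higher Sobolev regularity is propagated.
\end{itemize}
We denote the scalar part of this solution by $\hat U$, and keep the letter $U$ for its gauge transform.

\subsection{Non-topological solitons}\label{sol}

\subsubsection{Hamiltonian formalism}

On $X$ consider the symplectic form $\Omega(U,U')=\int\langle\phi,\psi'\rangle-\langle\psi,\phi'\rangle$ and the functionals
$$
H_0=\int\tfrac12|\psi|^2+\tfrac12|\nabla\phi|^2+\V(\phi),\qquad Q=\int\rho,\qquad P_0=-\int\langle\psi,\nabla\phi\rangle .
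$$
With $\mathcal X(U)=(\psi,\Delta\phi-\V'(\phi))$, their differentials are
\begin{equation}\label{ham}
dH_0(U)=\Omega(\mathcal X(U),\cdot),\qquad dQ(U)=\Omega(iU,\cdot),\qquad dP_0(U)=\Omega(-\nabla U,\cdot).
\end{equation}
By (H3) and the embedding $H^1\subset L^2\cap L^6$, the Hessian of $H_0$ is Lipschitz on bounded subsets of $X$.

\subsubsection{The uncharged solitons}

We assume, for $\omega^2<m^2$:
\begin{itemize}
\item[(SOL)] The equation $-\Delta f+\V'(f)=\omega^2f$ has a unique positive radial solution $f_\omega\in H^4$.
\item[(KER)] Its linearization $L_+=-\Delta+\V''(f_\omega)-\omega^2$ is injective on real radial $H^2$ functions.
\end{itemize}
For $\lambda=(\omega,\theta,\xi,u)$ with $|u|<1$, put
$$
\gamma=(1-|u|^2)^{-1/2},\qquad \mu=\omega/\gamma,\qquad Z=y+\frac{\gamma^2}{1+\gamma}(u\cdot y)u,\qquad \Theta=\theta-\gamma\omega\,u\cdot y,
$$
$$
S_\lambda=(\phi_\lambda,\psi_\lambda)=\exp(i\Theta)\bigl(f_\omega,\ i\gamma\omega f_\omega-\gamma u\cdot\nabla f_\omega\bigr)(Z).
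$$
Write $S_I$ and $S_{IJ}$ for the derivatives of $S_\lambda$ in $\lambda$; thus $S_\theta=iS_\lambda$ and $S_\xi=-\nabla S_\lambda$. By Lorentz invariance, $S_{\lambda(t)}$ solves $\partial_tU=\mathcal X(U)$ when $\dot\lambda=V_0(\lambda):=(0,\mu,u,0)$. By \eqref{ham} this means that
\begin{equation}\label{crit}
dH_\lambda(S_\lambda)=0,\qquad\text{where } H_\lambda=H_0-\mu Q-u\cdot P_0 .
\end{equation}
The charge density of $S_\lambda$ is $\rho_\lambda=\gamma\omega f_\omega(Z)^2$, which is even in $y$, and its current is
\begin{equation}\label{cur}
-\langle i\phi_\lambda,\nabla\phi_\lambda\rangle=u\rho_\lambda .
\end{equation}
Changing variables to $Z$ and using radial symmetry, we find
$$
q:=Q(S_\lambda)=\omega\|f_\omega\|_2^2,\qquad p:=P_0(S_\lambda)=M\gamma u,\qquad M=\tfrac13\|\nabla f_\omega\|_2^2+\omega^2\|f_\omega\|_2^2 .
$$
We call $\lambda$ \emph{stable} if $q'(\omega)<0$. The last hypothesis is:
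\begin{itemize}
\item[(POS)] If $\Omega(Y,S_I)=0$ for all $I$, then $d^2H_\lambda(S_\lambda)(Y,Y)\ge\tau\|Y\|_X^2$, where $\tau>0$ is uniform on compact sets of stable parameters.
\end{itemize}
Conditions on $\V$ which imply these three hypotheses are given in \cite{BL,McL,Stuart}.

\subsubsection{The charged solitons}

For small $e$ the profile $f_\omega$ continues \cite{Long} to a radial solution $(f,\alpha)=(f_{\omega,e},\alpha_{\omega,e})$ of
\begin{equation}\label{prof}
-\Delta f+\V'(f)=(\omega-e\alpha)^2f,\qquad -\Delta\alpha=e(\omega-e\alpha)f^2 .
\end{equation}
Its charge is $\mathbb Q=\int(\omega-e\alpha)f^2$. Boosting it and passing to Coulomb gauge gives $\Psi^e_\lambda=(S^e_\lambda,A^e_\lambda,E^e_\lambda)$, where
$$
S^e_\lambda=\exp(i\Theta+ie\zeta)\bigl(f,\ i\gamma(\omega-e\alpha)f-\gamma u\cdot\nabla f\bigr)(Z),
$$
$$
A^e_\lambda=-\gamma u\,\alpha(Z)+\nabla\zeta,\qquad E^e_\lambda=\gamma\bigl(u(u\cdot\nabla)-\nabla\bigr)[\alpha(Z)].
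$$
Here $\zeta$ is determined by $\dv A^e_\lambda=0$, $\nabla\zeta\in\dot H^1$ and $\zeta(\xi)=0$. The following routine facts are proved in the appendix.

\begin{lemma}\label{smooth}
The functions $S^e_\lambda$ and $\exp(ie\zeta)S_I$ depend smoothly on $(\lambda,e^2)$, with values in the Schwartz space, and reduce to $S_\lambda$ and $S_I$ at $e=0$. Moreover $\|A^e_\lambda\|_{\dot H^1}+\|E^e_\lambda\|_2=O(e)$ and $\mathbb Q=q+O(e^2)$, locally uniformly in $(\omega,u)$.
\end{lemma}

\subsection{The main theorems}\label{main}

A $C^1$ curve $\lambda(t)$ determines a gauge transformation
\begin{equation}\label{chi}
\chi=-y\cdot a^\delta(t,\xi(t))-\varphi(t),\qquad \varphi(t)=\int_0^t(a_0^\delta+\dot\xi\cdot a^\delta)(s,\xi(s))\,ds .
\end{equation}
It replaces $\hat U$ by $\exp(ie\chi)\hat U$ and $a^\delta_\mu$ by $a^\delta_\mu+\partial_\mu\chi$. It leaves $A_\mu$, $E$, $\rho$, $j$ and the form of \eqref{kgm} unchanged.

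\subsubsection{Stability}

\begin{theorem}\label{T1}
Assume (H1)--(H3), (BG), (SOL), (KER) and (POS). Fix $T>0$ and a stable $\lambda_*$. There are $c,C>0$ with the following property. Given data for \eqref{kgm}, put $\chi_*=-(x-\xi_*)\cdot a^\delta(0,\xi_*)$ and
$$
r_0^2=\bigl\|(\exp(ie\chi_*)\hat U,A,E)(0)-\Psi^e_{\lambda_*}\bigr\|_\HH^2+\delta^2 .
$$
Suppose that $e\le c\delta$ and $r_0^2\le ce$. Then the solution exists in $C([0,T/e];\HH)$, and there is a $C^1$ curve of stable parameters such that on $[0,T/e]$
\begin{equation}\label{res}
\bigl\|(\exp(ie\chi)\hat U,A,E)-\Psi^e_{\lambda}\bigr\|_\HH\le Cr_0,\qquad |\dot\lambda-V_0(\lambda)|\le Ce,
\end{equation}
\begin{equation}\label{LSc}
\Omega\bigl(\exp(ie\chi)\hat U-S^e_\lambda,\ \exp(ie\zeta)S_I\bigr)=0\quad\text{for all }I .
\end{equation}
Moreover $|\lambda(0)-\lambda_*|\le Cr_0$, and $\lambda(0)=\lambda_*$ if $\exp(ie\chi_*)\hat U(0)=S^e_{\lambda_*}$.
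\end{theorem}

\subsubsection{The Lorentz force}

\begin{theorem}\label{T2}
On $[0,T/e]$ the curve of theorem \ref{T1} satisfies
$$
|\dot\xi-u|+\Bigl|\frac d{dt}(M\gamma u)-e\,\mathbb Q\,(E_{ext}+u\times B_{ext})(t,\xi)\Bigr|\le Cr_0^2 .
$$
\end{theorem}

The regime of \cite{LS} is $e=o(\delta)$ and $r_0^2=o(e)$ as $e\to0$. In it the squared distance in \eqref{res} and the errors in theorem \ref{T2} are $o(e)$. The conditions \eqref{LSc} are the constraints imposed in \cite{LS}, and the modulation equations of that paper are their time derivatives. We therefore recover its Theorems 10 (both parts) and 12, for the same curve and with $T$ arbitrary. The time component is controlled by the Gauss law: \eqref{res} bounds the perturbation of $\rho$ by $Cr_0$ in $L^1\cap L^{3/2}$, and so that of $\nabla A_0$ by $Cer_0$ in $L^s$, $\frac32<s\le3$.

\section{Stability: proof of theorem \ref{T1}}\label{stab}

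\subsection{Ansatz for the solution}

Choose a compact interval $\mathcal I$ of stable frequencies with $\omega_*$ in its interior. Let $N=\|E_{ext}\|_\infty+\|B_{ext}\|_\infty$, which does not depend on $\delta$, and put
$$
K=\{(\omega,u):\ \omega\in\mathcal I,\ |p|\le|p(\lambda_*)|+TN\max_{\mathcal I}|q|+1\}.
$$
This is a compact set of stable values. From now on, constants are uniform for $(\omega,u)$ near $K$ and do not depend on $\theta,\xi,e,\delta$ or $c$. We take $c$ as small as needed. The hypotheses give $\delta\le c^2$, so $e$, $\delta$ and $e/\delta$ are all small.

Given a $C^1$ curve $\lambda(t)$, define
$$
U=\exp(ie\chi)\hat U=S_\lambda+Y,\qquad r^2=\|(Y,A,E)\|_\HH^2+\delta^2 .
$$
The curve is called \emph{admissible} if
\begin{equation}\label{adm}
\Omega(Y,S_I)=0\ \text{ for all }I,\qquad(\omega,u)\in K,\qquad r^2\le e .
\end{equation}
Along such a curve $e\le\delta\le r\le e^{1/2}$, and $U$ is bounded in $X$. We abbreviate
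$$
\F(t,x)=E_{ext}(t,x)+u(t)\times B_{ext}(t,x),\qquad \F_0(t)=\F(t,\xi(t)).
$$
In the new gauge $\A_\mu=b_\mu+A_\mu$, with $b_\mu=a^\delta_\mu+\partial_\mu\chi$. In particular $b=a^\delta(t,x)-a^\delta(t,\xi)$. Taylor's theorem and (BG) give
\begin{equation}\label{b}
|b|\le C\min(|y|,\delta^{-1}),\qquad |b-\ell|+|b_0-\ell_0|\le C\delta|y|^2,
\end{equation}
where, with all derivatives of $a^\delta_\mu$ evaluated at $(t,\xi)$,
\begin{equation}\label{ell}
\ell=(y\cdot\nabla)a^\delta,\qquad \ell_0=y\cdot\bigl(\nabla a_0^\delta-\partial_ta^\delta-(\dot\xi\cdot\nabla)a^\delta\bigr).
\end{equation}

\subsection{Results from modulation theory}

The three statements below are proved in \S\ref{mod}. To remove the nonlocal phase $\varphi$ from the constraints, put
$$
\Y(t,\lambda)=\exp\bigl(-iey\cdot a^\delta(t,\xi)\bigr)\hat U(t)-S_\lambda,\qquad G_I(t,\lambda)=\Omega(\Y(t,\lambda),S_I).
$$
If $\lambda^\flat=(\omega,\theta+e\varphi,\xi,u)$, then $Y=\exp(-ie\varphi)\Y(t,\lambda^\flat)$. Hence the orthogonality conditions in \eqref{adm} read $G(t,\lambda^\flat)=0$. The curves $\lambda$ and $\lambda^\flat$ determine each other, and they agree at $t=0$.

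\begin{lemma}\label{ift}
Suppose that $(\omega,u)\in K$ and that $\|\Y(t,\lambda)\|_X$ is small. Then $G(t,\cdot)$ has exactly one zero $\lambda'$ in a ball of fixed radius about $\lambda$, and
$$|\lambda'-\lambda|+\|\Y(t,\lambda')\|_X\le C\|\Y(t,\lambda)\|_X .$$
This zero extends to a locally unique $C^1$ curve of zeros at nearby times.
\end{lemma}

\begin{proposition}\label{modest}
Along an admissible curve, $|\dot\lambda-V_0(\lambda)|\le Ce$ and
\begin{equation}\label{modb}
|\dot\theta-\mu|+|\dot\xi-u|+|\dot q|+|\dot p-eq\F_0|\le Cr^2 .
\end{equation}
\end{proposition}

\begin{lemma}\label{transfer}
Let $\lambda$ be admissible. There is a $C^1$ curve $\tilde\lambda$, with associated gauge $\tilde\chi$, which satisfies \eqref{LSc} and
$$
|\tilde\lambda^\flat-\lambda^\flat|+|\dot{\tilde\lambda}-\dot\lambda|\le Ce^2,\qquad \bigl\|(\exp(ie\tilde\chi)\hat U,A,E)-\Psi^e_{\tilde\lambda}\bigr\|_\HH\le Cr .
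$$
Its initial value is the only solution of \eqref{LSc} at $t=0$ in a ball of fixed radius about $\lambda(0)$.
\end{lemma}

\subsection{The main growth estimate}

\begin{proposition}\label{grow}
Along an admissible curve, $r(t)\le C\exp(Cet)\,r(0)$.
\end{proposition}
This is proved in \S\ref{growth}.

\subsection{Completion of the proof of theorem \ref{T1}}

By lemma \ref{smooth}, $\|(\Y(0,\lambda_*),A(0),E(0))\|_\HH\le Cr_0$. Thus (WP) and lemma \ref{ift} provide an admissible curve on a short interval, with $|\lambda(0)-\lambda_*|+r(0)\le Cr_0$. Let $t_1$ be the supremum of the times in $[0,T/e]$ up to which it can be continued as an admissible curve. On $[0,t_1)$, proposition \ref{grow} gives
\begin{equation}\label{rr}
r\le Cr_0,\qquad\text{and hence}\qquad r^2\le Cce\le e/2 .
\end{equation}
Integrating \eqref{modb}, we obtain
$$
|q-q(\omega_*)|\le C\sqrt c,\qquad |p|\le|p(\lambda_*)|+TN\max_{\mathcal I}|q|+C\sqrt c .
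$$
Since $q'<0$ on $\mathcal I$, the pair $(\omega,u)$ stays in a compact subset of the interior of $K$.

Now $\dot\lambda$ is bounded, so $\lambda$ has a limit at $t_1$. Also $|e\nabla\chi|\le C$, so $(\hat U,A,E)$ is bounded in $\HH$. The solution therefore continues past $t_1$ by (WP), and the curve by lemma \ref{ift}. As $r$ is continuous, the curve remains admissible a little beyond $t_1$. It follows that it is admissible on all of $[0,T/e]$, and that \eqref{rr} holds there.

The curve $\tilde\lambda$ of lemma \ref{transfer} is the one required in the theorem. Indeed \eqref{res} follows from \eqref{rr} and proposition \ref{modest}. If $\exp(ie\chi_*)\hat U(0)=S^e_{\lambda_*}$, then $\lambda_*$ solves \eqref{LSc} at $t=0$, so $\tilde\lambda(0)=\lambda_*$. \myqed

\section{Modulation theory}\label{mod}

\subsection{Choice of the parameters: proof of lemma \ref{ift}}

We first compute the two-form $\sigma$ on parameter space with components $\Omega(S_I,S_J)$. By \eqref{ham},
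$$\Omega(S_\theta,S_J)=\partial_Jq,\qquad \Omega(S_\xi,S_J)=\partial_Jp .$$
For the remaining components we may take $\theta=0$. Then $\phi_\lambda$ and $\psi_\lambda$ are sent to $\overline{\phi_\lambda}$ and $-\overline{\psi_\lambda}$ by $y\mapsto-y$, and the same holds for their derivatives in $\omega$ and $u$. So when both $I$ and $J$ belong to $(\omega,u)$, the integrand of $\Omega(S_I,S_J)$ is odd. Therefore
\begin{equation}\label{sigma}
\sigma=d\theta\wedge dq+\sum_{k=1}^3d\xi_k\wedge dp_k .
\end{equation}
Since $q'\ne0$ and $M>0$, the functions $(q,\theta,\xi,p)$ are local coordinates, and $\sigma$ is nondegenerate.

By \eqref{kgm}, $\hat U$ is $C^1$ in time with values in $L^2\times H^{-1}$. In $G$ it is paired with a Schwartz function which depends smoothly on $(t,\lambda)$, so $G$ is $C^1$. The phase factors in $\Y(t,\lambda')$ and $\Y(t,\lambda)$ have ratio $\exp(ic_0+ic_1\cdot y)$, with $|c_0|+|c_1|\le C|\xi'-\xi|$ because $e\le\delta$. Hence, for $\lambda'$ near $\lambda$,
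\begin{equation}\label{lip}
\|\Y(t,\lambda')\|_X\le C\bigl(\|\Y(t,\lambda)\|_X+|\lambda'-\lambda|\bigr).
\end{equation}
The $\xi$-derivative of the phase $ey\cdot a^\delta(t,\xi)$ is $O(e/\delta+e|y|)$, so
\begin{equation}\label{jac}
\partial_JG_I=\Omega(S_I,S_J)+O(\|\Y\|_X+e/\delta).
\end{equation}
Thus, on a small ball of fixed radius about $\lambda$, the Jacobian of $G(t,\cdot)$ is uniformly close to the invertible matrix $\sigma(\lambda)$. The contraction principle, applied to $\lambda'\mapsto\lambda'-\sigma(\lambda)^{-1}G(t,\lambda')$, gives a unique zero, with $|\lambda'-\lambda|\le C|G(t,\lambda)|$. The other assertions follow from \eqref{lip} and the implicit function theorem. \myqed

\subsection{The modulation equations: proof of proposition \ref{modest}}

Put $\nu=\dot\lambda-V_0(\lambda)$. Since $\dv\A=0$, the scalar equations are $\partial_tU=\mathcal X(U)+R$, with
$$
R=\bigl(ie\A_0\phi,\ \ ie\A_0\psi-2ie\A\cdot\nabla\phi-e^2|\A|^2\phi\bigr).
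$$
The operator $\Gamma=i\mu-u\cdot\nabla$ is skew for $\Omega$, and $V_0^JS_J=\Gamma S_\lambda$, $V_0^JS_{IJ}=\Gamma S_I$. Also $\Omega(\mathcal X(U)-\Gamma U,\cdot)=dH_\lambda(U)$ by \eqref{ham}. Differentiating $\Omega(Y,S_I)=0$ in time therefore gives
\begin{equation}\label{modeq}
\Omega(\nu^JS_J,S_I)-\Omega(Y,\nu^JS_{IJ})=dH_\lambda(U)S_I+\Omega(R,S_I).
\end{equation}
The second term on the left is $O(r|\nu|)$. We consider the two terms on the right in turn.

\medskip\noindent{\em The free term.} By \eqref{ham} and \eqref{adm},
\begin{equation}\label{orth}
dQ(S_\lambda)Y=0,\qquad dP_0(S_\lambda)Y=0 .
\end{equation}
Differentiating \eqref{crit} in $\lambda_I$ shows that $d^2H_\lambda(S_\lambda)(S_I,Y)$ is a linear combination of these quantities, so it vanishes. By Taylor's theorem, $dH_\lambda(U)S_I=O(r^2)$.

\medskip\noindent{\em The force.} Recall that $S_I$ decreases rapidly in $y$. The Gauss law gives $\|A_0\|_6\le Ce\|\rho\|_{6/5}\le Ce$, and $\|A\|_6\le Cr$. Hence the terms of $\Omega(R,S_I)$ containing $A_0$, $A$ or $e^2$ are $O(e^2+er)$. In the other terms, replacing $b_\mu$ by $\ell_\mu$ costs $O(e\delta)$ by \eqref{b}. Replacing $U$ by $S_\lambda$ then costs $O(er(1+|\nu|))$. All these errors are $O(r^2+r|\nu|)$. What remains is
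$$
e\,\Omega\bigl((i\ell_0\phi_\lambda,\ i\ell_0\psi_\lambda-2i\ell\cdot\nabla\phi_\lambda),S_I\bigr)=e\,dH_{int}(S_\lambda)S_I,\qquad
H_{int}=\int\ell_0\langle i\phi,\psi\rangle-\ell\cdot\langle i\phi,\nabla\phi\rangle ,
$$
where we have integrated by parts, using $\dv\ell=0$.

Hold the affine functions $\ell_\mu$ fixed, and evaluate $H_{int}$ on a nearby soliton $S_{\lambda'}$. By \eqref{cur} and the evenness of $\rho_{\lambda'}$ about $\xi'$,
$$
H_{int}(S_{\lambda'})=q(\omega')\,(\ell_0+u'\cdot\ell)\big|_{x=\xi'} .
$$
Since $\ell_\mu$ vanishes at $\xi$, the differential of this function at $\lambda'=\lambda$ is $q\,\nabla(\ell_0+u\cdot\ell)\cdot d\xi$. By \eqref{ell},
$$
\nabla(\ell_0+u\cdot\ell)=\nabla a^\delta_0-\partial_ta^\delta+u\times\curl a^\delta+O(|\dot\xi-u|)=-\F_0+O(|\nu|).
$$

\medskip\noindent{\em Conclusion.} In view of \eqref{sigma}, the system \eqref{modeq} is the following identity between one-forms on parameter space:
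$$
(\dot\theta-\mu)\,dq-\dot q\,d\theta+(\dot\xi-u)\cdot dp-\dot p\cdot d\xi=-eq\F_0\cdot d\xi+O(r^2+r|\nu|).
$$
Since $\sigma$ is nondegenerate and $r$ is small, $|\nu|\le C(e+r^2)\le Ce$. The error is then $O(r^2)$, and comparing coefficients gives \eqref{modb}. \myqed

\subsection{Return to the charged solitons: proof of lemma \ref{transfer}}

Define $\tilde G_I$ in the same way as $G_I$, with $S^e_\lambda$ and $\exp(ie\zeta)S_I$ in place of $S_\lambda$ and $S_I$. Then \eqref{LSc} for a curve $\tilde\lambda$ reads $\tilde G(t,\tilde\lambda^\flat)=0$.

The functions $ea^\delta_\mu$ and their derivatives are bounded uniformly in $e$ and $\delta$. By \eqref{adm} and \eqref{kgm}, so are $\|\hat U\|_X$ and $\|\partial_t\hat U\|_{L^2\times H^{-1}}$. Thus lemma \ref{smooth} shows that, near the curve, the first derivatives of $G$ in $(t,\lambda)$ are bounded and Lipschitz in $\lambda$. It also shows that $\tilde G-G$ and its first derivatives are $O(e^2)$.

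By \eqref{jac}, the contraction argument above applies to $\tilde G$. It gives a $C^1$ curve of zeros, unique in a ball of fixed radius, with $|\tilde\lambda^\flat-\lambda^\flat|\le Ce^2$. The velocities of the two curves are $-(\partial_\lambda\tilde G)^{-1}\partial_t\tilde G$ and $-(\partial_\lambda G)^{-1}\partial_tG$, so they also differ by $O(e^2)$. By \eqref{chi}, so do the two values of $e\dot\varphi$. Hence $|\dot{\tilde\lambda}-\dot\lambda|\le Ce^2$. The bound in $\HH$ follows from \eqref{lip}, lemma \ref{smooth} and $e\le r$. \myqed

\section{The Lorentz force law: proof of theorem \ref{T2}}\label{lor}

Since $p=M\gamma u$ and $\mathbb Q=q+O(e^2)$, the estimate for the admissible curve $\lambda$ is contained in \eqref{modb} and \eqref{rr}. By lemma \ref{transfer}, passing to $\tilde\lambda$ changes each term by $O(e^2)$, and $e^2\le r_0^2$. \myqed

\section{Proof of the main growth estimate}\label{growth}

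\subsection{The balance laws}

The total energy and momentum are the gauge invariant quantities
$$
\En=\int\tfrac12\bigl(|\psi|^2+|D\phi|^2+|E|^2+|B|^2\bigr)+\V(\phi),\qquad P=\int-\langle\psi,D\phi\rangle+E\times B .
$$

\begin{lemma}\label{bal}
The solutions given by (WP) satisfy $\partial_t\rho+\dv j=0$ and
$$
\dot Q=0,\qquad\dot\En=e\int j\cdot E_{ext},\qquad\dot P=e\int\rho E_{ext}+j\times B_{ext}.
$$
\end{lemma}

\proof First take a regular solution, in the original gauge. Then $\partial_t\rho=\langle i\phi,D\cdot D\phi\rangle=-\dv j$. Write $D_t=\partial_t-ie\A_0$, $\mathbb E=E_{ext}+E$ and $\mathbb B=B_{ext}+B$. We have
$$
D_tD\phi=D\psi-ie\mathbb E\phi,\qquad [D_k,D_l]=ie\,\epsilon_{kln}\mathbb B_n .
$$
After an integration by parts, the scalar parts of $\En$ and $P$ are seen to have derivatives $e\int j\cdot\mathbb E$ and $e\int\rho\mathbb E+j\times\mathbb B$. By Maxwell's equations, the electromagnetic parts have derivatives $-e\int j\cdot E$ and $-e\int\rho E+j\times B$. Adding gives the result.

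The functionals $\En$ and $P$, and the densities $\rho,j\in L^1$, are continuous on $\HH$. So the identities extend, in integrated form, to all solutions by (WP). Their right sides are continuous in $t$. \myqed

\subsection{The Lyapunov functional}

Fix an admissible curve. Introduce a truncated coordinate $h$ and a test function $g$ by
$$
h_k=\delta^{-1}\sin(\delta y_k)\quad(k=1,2,3),\qquad g=\F_0\cdot h ,
$$
and define
\begin{equation}\label{W}
W=\En-\mu Q-u\cdot P-H_\lambda(S_\lambda)-e\int g\rho+\delta^2 .
\end{equation}
The integral $e\int g\rho$ is the dipole correction. With the weight $w=\min(1,\delta|y|)$, (BG) and \eqref{b} give
\begin{equation}\label{w}
|b|+|h|+|g|\le Cw/\delta,\qquad|\F-\nabla g|\le|\F-\F_0|+|\F_0-\nabla g|\le Cw .
\end{equation}

\begin{lemma}\label{size}
Along an admissible curve,
\begin{equation}\label{key}
\int w\,\bigl(|\rho-\rho_\lambda|+|j-u\rho|\bigr)\le Cr^2,
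\end{equation}
\begin{equation}\label{equiv}
|Q-q|+|P-p|\le Cr^2,\qquad C^{-1}r^2\le W\le Cr^2 .
\end{equation}
\end{lemma}

\proof Let $\kappa=e/\delta\le c$. Put $\Phi=(\phi,\psi,D\phi)$ and $\Phi_\lambda=(\phi_\lambda,\psi_\lambda,\nabla\phi_\lambda)$. Rapid decrease gives $\|w\Phi_\lambda\|_2\le C\delta\le Cr$. Hence
\begin{equation}\label{Aphi}
\|e\A\phi\|_2\le C\kappa\|w\phi\|_2+e\|A\|_6\|\phi\|_3\le C\kappa r,
\end{equation}
and so $\|\Phi-\Phi_\lambda\|_2\le Cr$. The densities $\rho$ and $j-u\rho$ are quadratic forms in $\Phi$. By \eqref{cur}, their values at $\Phi_\lambda$ are $\rho_\lambda$ and $0$. The left side of \eqref{key} is therefore at most
$$
C\|w\Phi_\lambda\|_2\|\Phi-\Phi_\lambda\|_2+C\|\Phi-\Phi_\lambda\|_2^2\le Cr^2 .
$$
We also note that
\begin{equation}\label{self}
e\int|A|\,(|\rho|+|j|)\le Ce\|A\|_6\|\phi\|_3\|\Phi\|_2\le Cer\le C\kappa r^2 .
\end{equation}

Substituting $D\phi=\nabla\phi-ie\A\phi$ gives the exact formulae
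$$
P=P_0(U)+\int E\times B+e\A\rho,\qquad
\En=H_0(U)+\int\tfrac12(|E|^2+|B|^2)+e\A\cdot j-\tfrac12|e\A\phi|^2 .
$$
The functionals $Q$ and $P_0$ are quadratic, so \eqref{orth} shows that $Q-q$ and $P_0(U)-p$ are $O(r^2)$. By \eqref{w}, \eqref{key} and \eqref{self},
$$e\int\A\rho=e\int b\rho_\lambda+O(r^2).$$
The first term on the right is $O(e\delta)$ by \eqref{b}, because $\ell$ is odd and $\rho_\lambda$ is even. This proves the first part of \eqref{equiv}.

Since $g$ is odd too, $\int g\rho_\lambda=0$, and
\begin{align*}
W={}&\bigl[H_\lambda(U)-H_\lambda(S_\lambda)\bigr]+\int\bigl[\tfrac12(|E|^2+|B|^2)-u\cdot(E\times B)\bigr]+\delta^2\\
&+e\int\A\cdot(j-u\rho)-\tfrac12\|e\A\phi\|_2^2-e\int g(\rho-\rho_\lambda).
\end{align*}
By \eqref{crit}, (POS) and Taylor's theorem, the first bracket is comparable to $\|Y\|_X^2$. The integral following it is comparable to $\|E\|_2^2+\|A\|_{\dot H^1}^2$, because $|u|$ is bounded away from $1$ and $\dv A=0$. So the first line is comparable to $r^2$. The second line is $O(\kappa r^2)$ by \eqref{w}, \eqref{key}, \eqref{Aphi} and \eqref{self}, and is absorbed when $c$ is small. \myqed

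\subsection{Proof of proposition \ref{grow}}

Lemma \ref{bal}, and the continuity equation tested against $g$, give
$$
\dot\En-u\cdot\dot P=e\int(j-u\rho)\cdot\F,\qquad
\frac d{dt}\int g\rho=\int(j-u\rho)\cdot\nabla g+\rho\,(\partial_t+u\cdot\nabla)g .
$$
The test function is allowed because it is $C^1$ and bounded with its first derivatives, while $\rho$ and $j$ are continuous in $t$ with values in $L^1$. Furthermore, by \eqref{crit} and the definition of $g$,
$$
\frac d{dt}H_\lambda(S_\lambda)=-\dot\mu\,q-\dot u\cdot p,\qquad(\partial_t+u\cdot\nabla)g=\dot\F_0\cdot h+(u-\dot\xi)\cdot\nabla g .
$$
Inserting these into \eqref{W}, and using $\int h\rho_\lambda=0$, we obtain the exact identity
\begin{align*}
\dot W={}&e\int(j-u\rho)\cdot(\F-\nabla g)\;-\;e\,\dot\F_0\cdot\int h\,(\rho-\rho_\lambda)\;+\;e\,(\dot\xi-u)\cdot\int\rho\,\nabla g\\
&-\dot\mu\,(Q-q)\;-\;\dot u\cdot(P-p).
\end{align*}
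Each of the five terms is $O(er^2)$:
\begin{itemize}
\item For the first, use \eqref{w} and \eqref{key}.
\item In the second, $|\dot\F_0|\le C(\delta+|\dot u|)\le C\delta$, and the integral is $O(r^2/\delta)$ by \eqref{w} and \eqref{key}.
\item In the third, the integral is bounded, and $|\dot\xi-u|\le Cr^2$ by \eqref{modb}.
\item For the last two, use \eqref{equiv} and the bound $|\dot\mu|+|\dot u|\le Ce$ from proposition \ref{modest}.
\end{itemize}
Thus $|\dot W|\le Cer^2\le CeW$. Gronwall's inequality and \eqref{equiv} complete the proof. \myqed

\appendix
\section{Appendix: proof of lemma \ref{smooth}}

Put $\varepsilon=e^2$ and $\alpha=e\beta$. Then \eqref{prof} becomes
$$
-\Delta f+\V'(f)-(\omega-\varepsilon\beta)^2f=0,\qquad\beta-(-\Delta)^{-1}\bigl[(\omega-\varepsilon\beta)f^2\bigr]=0 .
$$
The left sides define a smooth map from radial $H^2\times C_0$ to radial $L^2\times C_0$, since $H^2\subset C_0$ and $(-\Delta)^{-1}$ maps $L^1\cap L^2$ to $C_0$. At $\varepsilon=0$, $f=f_\omega$, its derivative is triangular, with diagonal entries $L_+$ and the identity. The operator $L_+$ is a relatively compact perturbation of $-\Delta+m^2-\omega^2$, so it is invertible by (KER). The implicit function theorem gives the branch $(f,\beta)$, smooth in $(\omega,\varepsilon)$.

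At $\varepsilon=0$ this branch consists of the profiles $f_\omega$. Indeed $f$ is a zero mode of $-\Delta+\V'(f)/f-\omega^2$. At the base point zero is the simple, isolated, lowest eigenvalue of this operator, so nearby $f$ is still its ground state. Hence $f>0$, and (SOL) applies.

The function $f$, and inductively each of its derivatives in $(\omega,\varepsilon)$, solves an equation
$$(-\Delta+m^2-\omega^2+V_1)v=v_1,$$
in which $V_1\to0$ at infinity and $v_1$ decays exponentially. By the comparison principle and elliptic regularity, these functions and all their $x$-derivatives decay exponentially, locally uniformly in the parameters. So $f$ is smooth with values in the Schwartz space, all derivatives of $\beta$ are bounded, $\|\nabla\alpha\|_2=O(e)$, and $\mathbb Q=q+O(e^2)$.

It remains to consider $\zeta$. Let $\varrho=[(\omega-\varepsilon\beta)f^2](Z)$, a Schwartz function of $y$ depending smoothly on $(\omega,u,\varepsilon)$. We have $\bigl((u\cdot\nabla)^2-\Delta\bigr)[\alpha(Z)]=e\varrho$ and $\Delta\zeta=\gamma u\cdot\nabla[\alpha(Z)]$. Therefore
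$$
\zeta=\frac{e}{(2\pi)^3}\int\bigl(\exp(ik\cdot y)-1\bigr)\,\frac{-i\gamma\,u\cdot k}{|k|^2\,(|k|^2-(u\cdot k)^2)}\,\hat\varrho(k)\,dk .
$$
The integral converges absolutely. It is real, and it and all its derivatives in $(y,\omega,u,\varepsilon)$ are $O(1+|y|)$. Since $e\zeta$ is $\varepsilon$ times such a function, multiplication by $\exp(ie\zeta)$ preserves smooth dependence on $(\lambda,\varepsilon)$ in the Schwartz space. Finally $\|\nabla^2\zeta\|_2=O(e)$ by Plancherel's theorem. Together with the bound on $\nabla\alpha$, this gives the estimates for $A^e_\lambda$ and $E^e_\lambda$. \myqed

\end{document}
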